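\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{convention}{Convention}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\defw}[1]{\textbf{\textit{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\cobIV}{\mathcal{C}ob^4}
\newcommand{\cobIII}{\mathcal{C}hron\mathcal{C}ob^3_{Odd}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\lb}[1]{\langle #1\rangle}

\title{A Short Proof of the Functoriality of\\ Odd Khovanov Homology up to Sign}
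\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Migdail, and Migdail and Wehrli, proved that the odd Khovanov bracket is
functorial up to sign under link cobordisms in $\RR^3\times I$. We give a short
proof in which no movie move is computed. We single out a class of chain maps
that are local to a disk. Each Reidemeister move then has exactly one local
equivalence, up to sign and homotopy, and a single rigidity statement covers
movie moves 6--10 and 12--15 in all of their variants. Invariance under
Reidemeister moves is proved along the way.

\section{Introduction}

Jacobsson \cite{Ja04} showed that a link cobordism induces a map on Khovanov
homology \cite{Kh00} which is well defined up to sign. Khovanov \cite{Kh06} and
Bar-Natan \cite{Bn05} found shorter proofs based on rigidity: the tangles in a
movie move admit so few maps that the two sides are forced to agree. Both
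arguments rely on gluing the complexes of tangles.

Odd Khovanov homology was introduced by Ozsv\'ath, Rasmussen, and Szab\'o
\cite{ORS13}, and Putyra \cite{Pu15} lifted it to a bracket with values in a
category of chronological cobordisms. Here the signs in the differential depend
on the whole diagram, so tangles cannot be glued in the usual way. Functoriality
up to sign was nevertheless established in Migdail's dissertation \cite{Mi25},
and by Migdail and Wehrli \cite{MW24}, who also treat Putyra's generalized
bracket. Their rigidity lemma applies to movies made of Reidemeister moves. The
moves that involve births, deaths, or saddles are handled case by case, using
explicit chain maps, tailored sign assignments, and variants of the four-tube
relation. Another proof, which extends to tangle cobordisms, is due to
Spyropoulos; see the account in \cite[Section 1]{SVZ26} and his work \cite{Sp25}
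on odd arc algebras. These algebras are only quasi-associative, and their
bimodules require gradings by a category with a 3-cocycle \cite{NP20}.

In this paper we reprove the main theorem of \cite{Mi25}, our
\textbf{Theorem~\ref{thm:main}}, with neither the case-by-case computations nor
a gluing theory. Fix the part of a diagram that lies outside a disk. A surface
in the cylinder over the disk induces a chain map, well defined up to sign, and
we call the integer combinations of these maps \emph{local}. The indeterminate
signs do not affect which maps are local, and local maps are rigid for reasons
of Euler characteristic. We can therefore define the Reidemeister maps by a
uniqueness property (\textbf{Proposition~\ref{prop:R}}), and compare the two
sides of a movie move by showing that each is an integer multiple of the other
(\textbf{Proposition~\ref{prop:rigid}}).

Several ingredients are borrowed. Comparing two generators of an infinite cyclic
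group is Khovanov's argument \cite{Kh06}, and untwisting a tangle by a braid
follows \cite{Kh06,Bn05}. Our treatment of the Reidemeister moves follows the
pattern of \cite{Bn05,Bn07,ORS13,Pu15}. From \cite{Mi25,MW24} we take two
ideas, which we reprove in the form needed: regarding a saddle as an extra
crossing, and inserting a braid together with its inverse, at the cost of an
error term that contains a sphere. What we add is the local category, the
characterization of the Reidemeister maps in it, and the resulting uniform
treatment of movies with and without critical points. Apart from standard
topology, we quote only the Carter--Saito theorem, the relations and TQFT of
Putyra's category, and the existence of sign assignments. We do not address the
generalized bracket, tangle cobordisms, or the applications in \cite{Mi25}.

In \textbf{Section 2} we describe the source and target categories. In
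\textbf{Section 3} we introduce local maps and assign a chain map to each movie.
In \textbf{Section 4} we prove functoriality.

\section{Cobordisms}

\subsection{The Source Category}

The category $\cobIV$ has oriented link diagrams as objects. Its morphisms are
smooth oriented link cobordisms in $\RR^3\times I$, up to ambient isotopy rel
boundary. A morphism is presented by a \defw{movie}: a sequence of planar
isotopies, Reidemeister moves, and \defw{Morse moves} (births, deaths, and
saddles), each move taking place in a disk.

\begin{theorem}[Carter--Saito \cite{CS93}]\label{thm:CS}
Two movies present the same morphism if and only if they are related by a
sequence of the following:
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item planar isotopy moves, which deform or subdivide a planar isotopy, or slide
it past a Morse or Reidemeister move, carrying that move along;
\item chronological movie moves, which exchange two Morse or Reidemeister moves
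performed in disjoint disks;
\item the movie moves \textnormal{MM1--MM15}, with their variants under time
reversal, reflection, and changes of crossings and orientations.
\end{enumerate}
\end{theorem}

We number the movie moves as in \cite[Section 8]{Bn05}. The few features of them
that we use are listed in Section~\ref{sec:moves}. For surfaces in
$\RR^2\times I$, Cerf theory \cite{Ce70} gives the analogous statement without
crossings. Isotopic surfaces have movies related by (a), exchanges of Morse
moves, and MM11, which cancels a birth or death against a saddle.

\subsection{The Target Category}

Write $\cC=\cobIII$ for the odd specialization of Putyra's category \cite{Pu15},
as presented in \cite[Section 2]{Mi25}. Its objects are closed 1-manifolds in
the plane. Its morphisms are integer combinations of cobordisms in
$\RR^2\times I$, whose critical points lie at distinct heights and whose saddles
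and deaths are oriented. Splits and deaths are called odd, and merges and births
even. The relations are imposed for every embedding, preserve the Euler
characteristic $\chi$, and are unaffected by further vertical cylinders. We use
them in the following form.

\begin{enumerate}[label=(C\arabic*)]
\item Cobordisms that are isotopic rel boundary are equal up to sign, whatever
their chronologies and orientations. Reversing the orientation of a critical
point gives a factor $-1$ exactly when it is odd. Moving a birth or death past a
distant critical point gives $-1$ exactly when both are odd. A split followed by
a merge of the two new circles is annihilated by $2$.
\item A cobordism with a sphere or torus component is zero.
\item (Four-tube relation.) Take the deaths of two adjacent circles $O,O'$,
followed by their births. Add one tube, joining the two disks bounded by $O$,
the two bounded by $O'$, the two lower disks, or the two upper disks. With
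suitable signs, these four cobordisms sum to zero.
\end{enumerate}

The exterior algebra TQFT \cite{ORS13,Pu15} is an additive functor $\ff$ on
$\cC$ taking each object to a nonzero free abelian group. It takes births and
splits to injections, and deaths and merges to surjections. Consequently:

\begin{enumerate}[label=(C4)]
\item A sequence of merges and deaths followed by a sequence of splits and
births has infinite order in $\cC$. In particular, so does every cobordism with
at most one critical point.
\end{enumerate}

Our target is $K^b_\pm(\Mat(\cC))$, the homotopy category of bounded complexes
over the additive closure of $\cC$, with each morphism identified with its
negative.

\section{Odd Khovanov Homology}

\subsection{The Odd Khovanov Bracket}

It is convenient to treat crossings and Morse moves alike.

\begin{definition}
A \defw{marked diagram} $D$ is a closed 1-manifold in the plane with finitely
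many disjoint disks, the \defw{sites}, each carrying a Morse move. For a binary
string $\alpha$ indexed by the sites, the resolution $D_\alpha$ is obtained by
performing the moves labeled $1$, and $|\alpha|$ is their number. Resolving only
some of the sites gives a marked diagram called a \defw{face} of $D$.
\end{definition}

A link diagram is a marked diagram: each crossing is a site, carrying the saddle
from its $0$-resolution to its $1$-resolution. A \defw{cube} on $D$ assigns to
each edge of the cube of resolutions one of the two morphisms $\pm W$, where $W$
is the cobordism of that edge. The two composites around a square agree up to
sign. They have infinite order by (C4), unless both are a split followed by a
merge. In that case the square is a \defw{ladybug}, and its composites are
annihilated by $2$.

\begin{definition}
A square that is not a ladybug is \defw{valid} if it anticommutes. For a
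ladybug, orient the two saddles to form the type Y configuration of
\cite{ORS13}. It is \defw{valid} if an even number of its edges are the
negatives of these oriented saddles. A cube is valid if all its squares are. The
\defw{odd Khovanov bracket} $\br D$ is the total complex of a valid cube.
\end{definition}

The two type Y orientations of a ladybug differ by reversing both arrows. This
negates two edges, so validity is well defined. Thus a valid cube is a type Y
sign assignment with the arrows forgotten. Valid squares anticommute, validity
is preserved by planar isotopy and by adding a disjoint circle, and negating one
edge of a square switches it between valid and invalid.

\begin{lemma}\label{lem:cube}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item Every marked diagram has a valid cube.
\item Given a planar isotopy from $D$ to $D'$, possibly constant, and valid
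cubes on both, there is an isomorphism $\br D\to\br{D'}$ which at each vertex is
$\pm$ the trace of the isotopy. It is the only chain map of this form, up to an
overall sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If all sites are saddles, replace them by crossings and apply
\cite[Lemma 1.2]{ORS13}, which says that every link diagram has a type Y sign
assignment. Now add the other sites one at a time. Given a valid cube on $D$,
use the same signs on $D\sqcup O$. Join the two cubes by $(-1)^{|\alpha|}$ times
the birth of $O$, or by $(-1)^{|\alpha|+s(\alpha)}$ times its clockwise death.
Here $s(\alpha)$ counts the odd edges on an increasing path from $0$ to
$\alpha$. Its parity does not depend on the path, because for a cobordism from
$c$ circles to $c'$ circles we have
$\#\text{deaths}-\#\text{splits}=(\chi+c-c')/2$. The new squares anticommute by
(C1).

(b) Transport the first cube to $D'$. Two valid cubes on $D'$ differ by a
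$\{\pm1\}$-valued 1-cocycle on a solid cube. This is the coboundary of a
0-cochain, which gives the required signs. Since edges have infinite order, the
sign at one vertex determines the signs at its neighbors, and hence all signs.
\end{proof}

\subsection{Planar Isotopies and Morse Moves}

To a planar isotopy we assign the map in Lemma~\ref{lem:cube}(b). We also use
that lemma to identify the brackets of different valid cubes on one diagram.

Let $S\colon D\to D'$ be a Morse move away from the sites. Marking $S$ as one
more site gives a diagram $D^S$ with faces $D$ and $D'$. Choose a valid cube on
$D^S$, and let $\partial_S\colon\br D\to\br{D'}$ be the sum of its edges in the
new direction. This map anticommutes with the differentials, so
\[
\Phi_S:=\partial_S J_D,\qquad\text{where $J_D$ acts on $D_\alpha$ by $(-1)^{|\alpha|}$,}
\]
is a chain map. By Lemma~\ref{lem:cube}(b) for $D^S$, it is well defined up to
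an overall sign.

\begin{lemma}\label{lem:flat}
Up to an overall sign, the maps of planar isotopies and Morse moves
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item restrict on each face of $D$ to the corresponding maps for that face, and
\item respect planar isotopy moves, exchanges of Morse moves, and
\textnormal{MM11}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because a face of a valid cube is valid. When a planar isotopy is
deformed or subdivided, and in MM11, both sides are at each vertex $\pm$ the
trace of one isotopy, by (C1). They therefore agree by Lemma~\ref{lem:cube}(b).
To slide an isotopy past $S$, apply Lemma~\ref{lem:cube}(b) to the isotopy of
$D^S$. To exchange $S$ and $S'$, mark both as sites. In a valid cube on the
resulting diagram, $\partial_S$ and $\partial_{S'}$ anticommute with each other
and commute with $J_D$.
\end{proof}

\subsection{Local Maps}

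A \defw{region} $B$ is a finite disjoint union of disks whose boundary avoids
the sites and meets the diagram transversely, in $2n$ points. Fix the part $T$
of a marked diagram that lies outside $B$. A tangle in $B$ without sites is
\defw{flat}, and a flat tangle without closed components is a \defw{matching}.

Let $W\subset B\times I$ be a cobordism between flat tangles $a$ and $b$,
vertical along $\partial B$. A movie of $W$ gives a chain map
\[
\Phi_W\colon\br{a\cup T}\longrightarrow\br{b\cup T},
\]
whose component at the vertex $\alpha$ is $\pm\,W\cup(T_\alpha\times I)$. By
Lemma~\ref{lem:flat}(b) and Cerf theory, $\pm\Phi_W$ depends only on the isotopy
class of $W$. All its components have Euler characteristic
$\deg W:=\chi(W)-n$.

\begin{definition}
The \defw{local category} $\cA=\cA(B,T)$ has as objects the flat tangles $a$,
each with a valid cube on $a\cup T$. Its morphisms are the integer combinations
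of the chain maps $\Phi_W$, graded by $\deg W$. We also allow formal direct sums
and quantum shifts. An entry $\Phi_W$ from shift $q$ to shift $q'$ has quantum
degree $\deg W+q'-q$.
\end{definition}

Let $t$ be an oriented tangle diagram in $B$, and choose a valid cube on
$t\cup T$. Split its differential as $\partial_T+\partial_t$ according to the
location of the sites. The faces $\br{t_u\cup T}$, with differential
$J_T\partial_t$, form a complex $\lb t$ over $\cA$ whose nonzero entries are
saddle maps. Its total complex is $\br{t\cup T}$. As usual, $t_u$ has
homological degree $|u|-n_-$ and quantum shift $|u|+n_+-2n_-$, where $n_\pm$
count the positive and negative crossings of $t$. Shifts coming from $T$ affect
source and target equally, and we ignore them.

\begin{definition}
A chain map $\br{t\cup T}\to\br{t'\cup T}$ is \defw{$B$-local} if its blocks
$\br{t_u\cup T}\to\br{t'_v\cup T}$ lie in $\cA$. A homotopy is $B$-local if its
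blocks lie in $J_T\cA$; we then write $\simeq_B$. Equivalently, these are the
chain maps and homotopies $\lb t\to\lb{t'}$ over $\cA$. A
\defw{$B$-equivalence} is a homotopy equivalence over $\cA$ of quantum degree
zero.
\end{definition}

It would not be enough to ask that each entry be a cobordism supported in $B$.
In a ladybug square, the chain map condition does not determine the relative
sign of the two entries of a saddle map.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item A $B$-local chain map or homotopy is block diagonal with respect to the
faces obtained by resolving some sites outside $B$, and each block is $B$-local.
\item It is also $B'$-local, of the same degree, for every region $B'\supset B$
whose sites are crossings.
\item Morse moves and planar isotopies supported in $B$ induce $B$-local maps.
\end{enumerate}
\end{lemma}

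\begin{proof}
By Lemma~\ref{lem:flat}(a), the blocks of $\Phi_W$ are the maps $\pm\Phi_W$ of
the faces. On each face, $J_T$ agrees with the corresponding operator up to a
constant sign. This gives (a). For (b), resolve the crossings in $B'\setminus B$
and extend $W$ vertically over $B'$. For (c), resolve the crossings in $B$ and
apply Lemma~\ref{lem:flat}(a).
\end{proof}

\begin{lemma}\label{lem:disks}
If $W\colon a\to b$ is a union of disks, then $\Phi_W$ spans the morphisms
$a\to b$ of degree $\deg W$ in $\cA$. Between matchings there are no nonzero
morphisms of positive degree, and none of degree zero unless the matchings are
isotopic.
\end{lemma}

\begin{proof}
All cobordisms $V\colon a\to b$ have the same boundary, say $k$ circles. If
$\Phi_V\ne0$, then by (C2) every closed component of $V$ has negative Euler
characteristic. So $\chi(V)\le k$, with equality only if $V$ consists of $k$
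disks. Systems of disks in a ball with the same boundary are isotopic rel
boundary, which proves the first claim. For matchings we have $k\le n$, with
equality only if they are isotopic.
\end{proof}

\begin{lemma}\label{lem:deloop}
Let $a^\circ=a\sqcup O$, where $O$ bounds an empty disk, and let $\iota$ and
$\varepsilon$ be the birth and death of $O$. Let $\Delta\colon a'\to a^\circ$ be
a saddle that splits $O$ off an arc, and $m\colon a^\circ\to a''$ a saddle that
merges $O$ into an arc. Then $\varepsilon\iota=0$, and the maps
$\varepsilon\Delta$, $m\iota$, and $(\Delta,\iota)\colon a'\oplus a\to a^\circ$
are isomorphisms in $\cA$.
\end{lemma}

\begin{proof}
The surface of $\varepsilon\iota$ contains a sphere, and those of
$\varepsilon\Delta$ and $m\iota$ are isotopic to traces of isotopies. Hence
$\binom{\varepsilon}{m}(\Delta,\iota)$ is triangular and invertible, and
$(\Delta,\iota)$ has a left inverse in $\cA$. This is a two-sided inverse
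provided that $(\Delta,\iota)$ has a right inverse in $\Mat(\cC)$ at each
resolution of $T$. To see that it does, pinch a second circle $O'$ off the arc
along the band of $\Delta$, apply (C3) to $O$ and $O'$, and merge $O'$ back. Up
to sign, one term is the identity of $a^\circ$, two end with $\iota$, and one
ends with $\Delta$.
\end{proof}

\subsection{Reidemeister Type Cobordisms}

\begin{proposition}\label{prop:R}
Let $t$ and $t'$ be the two sides of a Reidemeister move in a disk $B$. For
every $T$ there is a $B$-equivalence $\br{t\cup T}\to\br{t'\cup T}$. It is
unique up to sign and $B$-local homotopy.
\end{proposition}

\begin{proof}
\emph{Reidemeister I.} The complex of a kink is $m\colon a^\circ\to a''$ or
$\Delta\colon a'\to a^\circ$. By Lemma~\ref{lem:deloop} we may cancel the
isomorphism $m\iota$ in the first case, and the summand $a'$ in the second. What
remains is a single arc, with both shifts equal to zero.

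\emph{Reidemeister II.} Let $b$ be the crossingless side. The complex of the
other side is
\[
a'\xrightarrow{\ \binom{s}{\Delta}\ }b\oplus a^\circ\xrightarrow{\ (s',\,m)\ }a'',
\]
where $s$ and $s'$ are saddles. Define chain maps from and to $b$ by
\begin{equation}\label{eq:FG}
F=\begin{pmatrix}1\\-\iota(m\iota)^{-1}s'\end{pmatrix},\qquad
G=\begin{pmatrix}1&-s(\varepsilon\Delta)^{-1}\varepsilon\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:deloop}, the maps $\binom{s}{\Delta}$, $F$, and
$\binom{0}{\iota}$ identify the middle term with $a'\oplus b\oplus a$. This
splits the complex into $b$ and two contractible complexes. So $F$ is a
$B$-equivalence. Since $GF=1$, its homotopy inverse is $G$.

\emph{Reidemeister III.} Number the endpoints cyclically so that the top strand
joins $1$ to $4$, and resolve the crossing of the other two strands. One
resolution turns $t$ and $t'$ into isotopic tangles with two crossings, which we
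identify and call $v$. The other gives tangles $w$ and $w'$, each one
Reidemeister II move away from the matching $b=(14)(23)(56)$. The resolutions of
$v$ are the other four matchings:
\[
\text{middle: }(12)(34)(56),\ (23)(45)(61);\qquad
\text{first and last: }(12)(36)(45),\ (16)(25)(34).
\]
Suppose that $w$ is the $0$-resolution. Up to a shift, $\lb t$ is the cone of a
saddle map $\psi\colon\lb w\to\lb v$, so it is equivalent to the cone of
$\varphi=\psi F\colon b\to\lb v$. Both components of $\varphi$ are $\pm$ a
saddle map, because $\psi$ merges the circle created by $\iota$ into an arc. The
same holds for the map $\varphi'$ obtained from $t'$. By Lemma~\ref{lem:disks},
each component of $\varphi'$ agrees with that of $\varphi$ up to sign. If
$\varphi'=\pm\varphi$, the two cones are isomorphic, as required.

Otherwise $\varphi+\varphi'$ is a chain map whose only nonzero component is
twice a saddle map. Then $2\Phi_W=0$, where $W$ consists of two saddles leading
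from $b$ to the last resolution of $v$. This cannot happen if some resolution of
$T$ pairs the endpoints as $b$ does. Indeed, that resolution closes $b$ to three
circles and the last resolution of $v$ to one, so there $W$ is two merges and
has infinite order. For general $T$, add two saddle sites just outside $B$, one
between the strands at $2,3$ and one between those at $5,6$. The new outer
diagram has a resolution of the required kind, and it has $T$ as a face. We
construct the equivalence for it and restrict by Lemma~\ref{lem:local}(a).

If $w$ is the $1$-resolution, apply the same argument to
$G\psi\colon\lb v\to b$. Now $W$ leads from the first resolution of $v$ to $b$
and closes to two splits.

\emph{Uniqueness.} In each case $\lb t$ is equivalent to a complex $X$, with one
term or five, whose terms are pairwise non-isotopic matchings. Their quantum
shifts equal their homological degrees plus a constant, and the saddle maps in
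the differential connect all the terms. By Lemma~\ref{lem:disks}, an
endomorphism of $X$ of degree zero is diagonal with integer entries. These
integers are all equal, since saddle maps have infinite order. A homotopy of
quantum degree zero has entries with $\deg W=1$, so it vanishes. Hence the
degree zero endomorphisms of $X$ up to homotopy form the ring $\ZZ$, whose units
are $\pm1$.
\end{proof}

To a Reidemeister move $R$ we assign this equivalence $\Phi_R$.

\begin{lemma}\label{lem:R}
The following hold up to sign and homotopy. The homotopies are local to any
region that contains the moves in question.
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item On each face obtained by resolving sites outside $B$, the map $\Phi_R$
restricts to the map $\Phi_R$ of that face.
\item The reverse move induces the inverse of $\Phi_R$. The map $\Phi_R$
respects planar isotopy moves and is unchanged when its disk is enlarged.
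\item The map $\Phi_R$ commutes with $\Phi_S$ for every Morse move $S$ outside
$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local equivalences remain local equivalences when restricted to a face,
inverted, conjugated by a planar isotopy, or viewed in a larger disk
(Lemmas~\ref{lem:flat} and~\ref{lem:local}). So (a) and (b) follow from
uniqueness. For (c), let $r$ be the map of $R$ on $D^S$. By (a), its two blocks
$r_0$ and $r_1$ are the maps of $R$ before and after $S$. Since $r$ is a chain
map, $r_1\partial_S=\partial_Sr_0$. Since $r_0$ preserves homological degree, it
commutes with the operators $J$ up to an overall sign. Thus
$r_1\Phi_S=\pm\Phi_Sr_0$.
\end{proof}

For a movie $M$, let $\Phi(M)$ be the composite of the maps of its steps. Its
quantum degree is $\#\text{births}+\#\text{deaths}-\#\text{saddles}$. If $M$ is
supported in a region $B$, then $\Phi(M)$ is $B$-local and well defined up to
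sign and $\simeq_B$. In the same sense, it restricts to $\Phi(M)$ on each face
obtained by resolving sites outside $B$.

\section{The Functoriality of Odd Khovanov Homology up to Sign}

\begin{theorem}\label{thm:main}
The assignments $D\mapsto\br D$ and $M\mapsto\Phi(M)$ define a functor
\[
\cobIV\longrightarrow K^b_\pm(\Mat(\cobIII)).
\]
\end{theorem}

Identities and composition are respected by construction, so we must show that
$\pm\Phi(M)$ is invariant up to homotopy under the moves of
Theorem~\ref{thm:CS}. Planar isotopy moves are covered by
Lemmas~\ref{lem:flat}(b) and~\ref{lem:R}(b). Most of the others will follow from
one rigidity statement.

\subsection{Simple Movies}

\begin{definition}
Let $M$ be a movie supported in $B$ with at most one Morse move. Its \defw{core}
is the tangle in $B$ on which that move is performed, with the move marked as a
site. If there is no Morse move, the core is any frame.

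The movie is \defw{reduced} in $B$ if planar isotopies and Reidemeister moves in
$B$ that avoid the site remove all crossings of the core, and the resulting
surface in $B\times I$ is a union of disks. Here the surface is the trace of the
Morse move, or the product if there is none.

The movie is \defw{simple} if it becomes reduced once some annular braid is
attached along each component of $\partial B$ and included in the region.
\end{definition}

\begin{lemma}\label{lem:reduced}
Let $M$ be reduced in $B$. Modulo $\simeq_B$, the $B$-local chain maps with the
source, target, and degree of $\Phi(M)$ form an infinite cyclic group generated
by $\Phi(M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R}(c), we have $\Phi(M)\simeq_B\pm E'\Phi_WE$, where $E$ and
$E'$ are $B$-equivalences and $W$ is a union of disks with at most one critical
point. It therefore suffices to consider $\Phi_W$. Its source and target are
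one-term complexes over $\cA$ in the same homological degree, so there are no
nonzero local homotopies. The map $\Phi_W$ spans by Lemma~\ref{lem:disks}, and
it has infinite order by (C4).
\end{proof}

\begin{lemma}\label{lem:stab}
Let $M$ be supported in $B$. Form $M^+$ by creating two crossings in every
frame, using one Reidemeister II move outside $B$. Let $F$ and $G$ be the maps
\eqref{eq:FG} of this move on the first and last frames, respectively. Then
$\Phi(M)\simeq\pm\,G\,\Phi(M^+)\,F$.
\end{lemma}

\begin{proof}
The map $\Phi(M^+)$ is block diagonal with respect to the four resolutions of
the new crossings. So $G\,\Phi(M^+)\,F$ is a sum of two terms. The term through
$b$ is the restriction of $\Phi(M^+)$ to that face, which is homotopic to
$\pm\Phi(M)$. In the term through $a^\circ$, the circle $O$ is created by
$\iota$, carried vertically because it lies outside $B$, and capped by
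$\varepsilon$. Every entry of this term contains a sphere and is zero.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $M_1$ and $M_2$ be simple movies in $B$ with the same first frame, last
frame, and quantum degree. Then $\Phi(M_1)\simeq\pm\Phi(M_2)$.
\end{proposition}

\begin{proof}
Choose braids $\beta_i$ that make $M_i$ reduced. Use Reidemeister II moves to
insert $\beta_1\beta_1^{-1}\beta_2\beta_2^{-1}$, read outward, into a collar
just outside $B$. Call the resulting movies $M_i^+$, and put $f_i=\Phi(M_i^+)$.
By repeated use of Lemma~\ref{lem:stab}, it suffices to show that
$f_1\simeq\pm f_2$.

Enlarge $B$ to a region $B_1$ that takes in $\beta_1$, and further to a region
$B_2$ that takes in $\beta_1\beta_1^{-1}\beta_2$. Both $f_1$ and $f_2$ are local
to both regions, and $M_i^+$ is reduced in $B_i$. Lemma~\ref{lem:reduced} in
$B_1$ gives $f_2\simeq_{B_1}kf_1$ for some integer $k$. Hence
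$f_2\simeq_{B_2}kf_1$. By Lemma~\ref{lem:reduced} in $B_2$, the map $f_2$
generates an infinite cyclic group containing $f_1$. Therefore $k=\pm1$.
\end{proof}

\subsection{Movie Moves}\label{sec:moves}

The two sides of a movie move have the same first and last frames and the same
quantum degree. To apply Proposition~\ref{prop:rigid}, we only have to see that
both are simple. Simplicity is preserved by time reversal and reflection, and
the descriptions below hold for every choice of crossings and orientations.

\paragraph{Type I Movie Moves.}
MM1--MM5 cancel a Reidemeister move against its reverse. They are respected by
Lemma~\ref{lem:R}(b).

\paragraph{Type II Movie Moves.}
MM6--MM10 contain no Morse moves, and each has a frame that is a braid diagram.
This frame is a single arc for MM7, a single crossing for MM8 and MM9, and a
braid on three or four strands for MM6 and MM10. Attaching the inverse braid
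makes both sides reduced.

\paragraph{Type III Movie Moves.}
MM11 is part of Lemma~\ref{lem:flat}(b). In MM12--MM15, each side consists of
one Morse move and one Reidemeister move, and its core is as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
Move & Core of either side & Braid to attach\\
\midrule
MM12 & a birth or death & none\\
MM13 & a saddle with two adjacent legs crossed & one crossing\\
MM14 & a birth or death beside an arc & none\\
MM15 & a saddle, with an arc crossing two adjacent legs & two crossings\\
\bottomrule
\end{tabular}
\end{center}

For MM13 the braid uncrosses the two legs. For MM15 it carries one end of the
arc back across them. What remains is a single birth, death, or saddle, possibly
beside an arc, and its trace is one or two disks. So both sides are simple.

\paragraph{Chronological Movie Moves.}
Two Morse moves commute by Lemma~\ref{lem:flat}(b). A Morse move commutes with a
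Reidemeister move by Lemma~\ref{lem:R}(c). For two Reidemeister moves, let $B$
be the union of their disks. One side of each Reidemeister move is a braid
diagram, so the movies for both orders are simple in $B$.

This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The functor is the one constructed in \cite{Mi25}. The saddle maps have the same
definition, and the cubes in the proof of Lemma~\ref{lem:cube}(a) give the birth
and death maps used there. The Reidemeister maps used there, and their homotopy
inverses, have degree zero, preserve the resolution of $T$, and are vertical
outside $B$. Composing one of them with our equivalences gives an endomorphism,
with the same three properties, of the total complex of the complex $X$ from
Proposition~\ref{prop:R}. The uniqueness argument there shows that this
endomorphism is an integer at each resolution of $T$. The edges of the cube of
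$T$ have infinite order, so these integers agree. The same holds for the
homotopy inverse. The product of the two integers is $1$, because rational odd
Khovanov homology is nonzero, its graded Euler characteristic being the Jones
polynomial. Hence the Reidemeister maps of \cite{Mi25} are homotopic to
$\pm\Phi_R$.
\end{remark}

\end{document}
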